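# A Short Proof of the Hájek Representation for Center-Outward Rank Statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The asymptotic theory of center-outward rank tests in multiple-output regression and MANOVA rests on a Hájek representation due to Hallin, Hlubinka, and Hudecová. Its difficult ingredient is the consistency of empirical center-outward ranks and signs. Without moment assumptions, that consistency has been derived from weak compactness and McCann's uniqueness theorem for cyclically monotone couplings. We prove it directly, by adding up finitely many tangent-plane inequalities along the orbit of a permutation. The argument needs no compactness, duality, uniqueness, or regularity theorem from measure transportation. It yields the representation, for approximate and exact scores, under every absolutely continuous distribution.

## 1 Introduction

Rank tests for linear models are attractive because they combine distribution-freeness with efficiency. Distribution-freeness follows from symmetry. Efficiency takes more work: following Hájek and Šidák (1967), one shows that a linear rank statistic is asymptotically equivalent to a sum of independent variables.

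### 1.1 Center-outward rank tests

Multivariate ranks based on measure transportation were introduced by Chernozhukov et al. (2017) and Hallin et al. (2021); see Hallin, Werker, and Zhou (2026) for their role in semiparametric efficiency. Hallin, Hlubinka, and Hudecová (2020), henceforth HHH, extended Hájek's representation to these ranks (their Proposition 3.1). From it they derived asymptotic normality and efficient distribution-free tests. That representation is the theorem we reprove.

### 1.2 Earlier proofs

The difficulty is to show that the gridpoint assigned to an observation is close to the value of the population center-outward distribution function at that observation. HHH work with nonvanishing densities, for which the Glivenko–Cantelli theorem of Hallin et al. (2021) is available. That theorem draws on the regularity theory of Figalli (2018).

The simplest route known to us is that of Deb and Sen (2023, Theorem 2.1) and Deb, Bhattacharya, and Sen (2021, Theorem 2.1), which already covers all absolutely continuous distributions; see also Segers (2022). It has four parts:

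- (a) extract a weak limit of the empirical couplings;
- (b) show that the limit has cyclically monotone support (McCann 1995, Lemma 9);
- (c) identify the limit by McCann's uniqueness theorem (McCann 1995, Corollary 14);
- (d) return from couplings to maps, using almost everywhere continuity of the population map.

Part (c) carries the weight. Its proof involves Rockafellar's theorem, a lemma of Aleksandrov, and an implicit function theorem for convex functions.

### 1.3 A direct argument

We replace (a)–(d), and the results behind them, by one finite-sample inequality, (A.2) below. It uses only the optimality of the assignment and the fact that a convex function lies above its tangent planes.

Some of the ingredients are borrowed. Beiglböck (2015) applied cyclical monotonicity along a stationary sequence built from two transport plans, and used the ergodic theorem to deduce that cyclically monotone plans are optimal. His idea is the closest to ours. Measuring the error by a convexity gap, after matching the two target measures, is familiar from quantitative stability theory (Li and Nochetto 2021; Balakrishnan and Manole 2025; Ruan 2026), where the gap is integrated under moment assumptions. The passage from consistency to the representation follows Hájek's classical pattern.

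Our contribution is the observation that $k$ consecutive gaps along an orbit are identically distributed, while their sum is bounded in probability by a quantity whose size does not grow with $k$. Each gap must then be small, whatever the tails.

### 1.4 Outline of the paper

Section 2 gives the definitions and the consistency result. Section 3 states the representation and asymptotic normality, and Section 4 draws the consequences for testing. Proofs are collected in the Appendix. The complete proof of the main theorem is Appendices A.1–A.3.

## 2 Center-outward ranks and signs in $\mathbb R^d$

### 2.1 Center-outward distribution functions

Let $\mathcal P_d$ be the family of absolutely continuous distributions on $\mathbb R^d$. Let $\mathrm U_d$ be the spherical uniform distribution on the open unit ball $\mathbb S_d$, that is, the law of a uniform direction multiplied by an independent radius uniform on $[0,1]$.

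For $\mathrm P\in\mathcal P_d$ there is a lower semicontinuous convex function $\varphi:\mathbb R^d\to\mathbb R\cup\{+\infty\}$, finite and differentiable $\mathrm P$-almost everywhere, whose gradient pushes $\mathrm P$ forward to $\mathrm U_d$ (McCann 1995). The *center-outward distribution function* is $F_\pm:=\nabla\varphi$. This existence statement is needed to formulate the theorem, and we use nothing else from transportation theory.

At any point $z$ of differentiability,

$$\varphi(w)\ge\varphi(z)+\langle F_\pm(z),w-z\rangle\qquad\text{for all }w,\tag{2.1}$$

and, by the definition of the derivative,

$$r_t(z):=\sup_{\|h\|\le t}\big\{\varphi(z+h)-\varphi(z)-\langle F_\pm(z),h\rangle\big\}=o(t)\qquad\text{as }t\downarrow0.\tag{2.2}$$

### 2.2 Center-outward ranks and signs

A *grid* $\mathfrak G_n$ is a list of $n$ points of $\mathbb S_d$, with repetitions allowed. Throughout, we assume only that the uniform distribution over $\mathfrak G_n$ converges weakly to $\mathrm U_d$. The grids of HHH, with $n_R$ radii and $n_S$ asymptotically uniform directions, have this property as $n_R,n_S\to\infty$.

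Let $Z_1,\dots,Z_n$ be i.i.d. with law $\mathrm P\in\mathcal P_d$. Our statements involve only the law of each sample, so a triangular array may be replaced by a single sequence. Put

$$V_i:=F_\pm(Z_i),\qquad G_i:=F^{(n)}_\pm(Z_i).$$

Here $(G_1,\dots,G_n)$ is the arrangement of $\mathfrak G_n$ that minimizes $\sum_i\|Z_i-G_i\|^2$, or equivalently maximizes $\sum_i\langle Z_i,G_i\rangle$. The *center-outward rank* and *sign* of $Z_i$ are the rescaled modulus and the direction of $G_i$. The $V_i$ are i.i.d. with law $\mathrm U_d$.

### 2.3 Main properties

**Proposition 2.1.** *Let $\mathrm P\in\mathcal P_d$.*

*(i) The optimal arrangement is almost surely unique, the triples $(Z_i,V_i,G_i)$ are exchangeable, and $(G_1,\dots,G_n)$ is uniform over the arrangements of $\mathfrak G_n$.*

*(ii) For any indices $i_0,\dots,i_k$, distinct or not, and with $i_{k+1}:=i_0$,*

$$\sum_{j=0}^k\langle G_{i_j},Z_{i_{j+1}}-Z_{i_j}\rangle\le0.\tag{2.3}$$

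These facts are standard; Appendix A.1 recalls why they hold. The next one is the heart of the matter.

**Proposition 2.2 (Consistency).** *For every $\mathrm P\in\mathcal P_d$, $G_1-V_1\to0$ in probability as $n\to\infty$.*

The proof is in Appendix A.2.

## 3 Hájek representation and asymptotic normality

### 3.1 Linear center-outward rank statistics

**Assumption 3.1.** The Borel score function $J:\mathbb S_d\to\mathbb R^d$ is continuous $\mathrm U_d$-almost everywhere, and

$$\frac1n\sum_{\mathfrak g\in\mathfrak G_n}\|J(\mathfrak g)\|^2\longrightarrow\int\|J\|^2\,d\mathrm U_d<\infty.$$

This is weaker than Assumption 3.1 of HHH, which requires continuity everywhere, convergence along every admissible sequence of grids, and a rank condition. In particular, it admits the sign score $u/\|u\|$.

Given constants $c_1^{(n)},\dots,c_n^{(n)}$ that are not all equal, with mean $\bar c^{(n)}$, let

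$$a_i:=\big(c_i^{(n)}-\bar c^{(n)}\big)\Big(\sum_{l=1}^n\big(c_l^{(n)}-\bar c^{(n)}\big)^2\Big)^{-1/2},$$

so that $\sum_i a_i=0$ and $\sum_i a_i^2=1$. The *approximate-score* statistic, the *exact-score* statistic, and their counterpart with independent summands are

$$T_a^{(n)}:=\sum_{i=1}^n a_iJ(G_i),\qquad T_e^{(n)}:=\sum_{i=1}^n a_i\,\mathrm E[J(V_i)\mid G_i],\qquad T^{(n)}:=\sum_{i=1}^n a_iJ(V_i).$$

### 3.2 Asymptotic representation and asymptotic normality

Write $o_{\rm q.m.}(1)$ for a sequence tending to zero in quadratic mean.

**Proposition 3.1 (Hájek representation).** *Let $\mathrm P\in\mathcal P_d$ and let Assumption 3.1 hold. As $n\to\infty$, uniformly in the constants $c_i^{(n)}$,*

$$\text{(i) }\ T_a^{(n)}-T^{(n)}=o_{\rm q.m.}(1),\qquad\text{(ii) }\ T_e^{(n)}-T^{(n)}=o_{\rm q.m.}(1),\qquad\text{(iii) }\ T_a^{(n)}-T_e^{(n)}=o_{\rm q.m.}(1).$$

The proof is in Appendix A.3. This contains Proposition 3.1 of HHH, which further assumes a nonvanishing density and the Noether condition $\max_i|a_i|\to0$.

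**Proposition 3.2 (Asymptotic normality).** *If, in addition, $\max_i|a_i|\to0$, then $T_a^{(n)}$, $T_e^{(n)}$, and $T^{(n)}$ converge in law to $\mathcal N(0,\Gamma_J)$, where $\Gamma_J:=\operatorname{Cov}J(V_1)$.*

The proof is in Appendix A.4.

HHH write the covariance as $\int JJ'\,d\mathrm U_d$. This presupposes $\int J\,d\mathrm U_d=0$, which is no restriction, since adding a constant to $J$ changes none of the three statistics. A spherical score $J(u)=J_0(\|u\|)u/\|u\|$ is centered and has $\Gamma_J=d^{-1}\int_0^1J_0^2(s)\,ds\;I_d$.

## 4 Rank tests for multiple-output linear models

For completeness, we recover the conclusions of Proposition 5.1 of HHH. This step is the usual application of Le Cam's theory, and we claim no simplification of it.

Let $Y_i=\beta_0+\beta'c_i+\varepsilon_i$, with deterministic covariates $c_i\in\mathbb R^m$, an unspecified intercept $\beta_0$, and i.i.d. errors with law $\mathrm P\in\mathcal P_d$. To test $H_0:\beta=\beta^0$, compute the $G_i$ from the residuals $Z_i:=Y_i-(\beta^0)'c_i$.

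**Assumption 4.1.** For some $m\times m$ matrices $K^{(n)}$, the vectors $x_i:=n^{-1/2}K^{(n)\prime}(c_i-\bar c)$ satisfy $\sum_ix_ix_i'\to I_m$ and $\max_i\|x_i\|\to0$.

This follows from Assumption 4.2 of HHH. For invertible $\Gamma_J$, put

$$S^{(n)}:=\sum_{i=1}^nJ(G_i)\otimes x_i,\qquad Q^{(n)}:=S^{(n)\prime}\big(\Gamma_J^{-1}\otimes I_m\big)S^{(n)}.$$

The local alternatives are $\beta=\beta^0+n^{-1/2}K^{(n)}B_n$ with $B_n\to B$. For these we assume that the error density $f$ has a square root that is differentiable in quadratic mean. Let $\psi_f:=-2\nabla f^{1/2}/f^{1/2}$, and assume that $\mathcal I_f:=\mathrm E[\psi_f(\varepsilon_1)\psi_f(\varepsilon_1)']$ is invertible.

**Proposition 4.1.** *Let Assumptions 3.1 and 4.1 hold.*

*(i) Under $H_0$, $S^{(n)}$ is distribution-free and converges in law to $\mathcal N(0,\Gamma_J\otimes I_m)$. Hence $Q^{(n)}$ is asymptotically $\chi^2_{md}$.*

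*(ii) Under the local alternatives, the limit of $S^{(n)}$ is shifted by $(C\otimes I_m)\operatorname{vec}B$, where $C:=\mathrm E[J(F_\pm(\varepsilon_1))\psi_f(\varepsilon_1)']$. Hence $Q^{(n)}$ is asymptotically noncentral $\chi^2_{md}$, with noncentrality parameter $(\operatorname{vec}B)'(C'\Gamma_J^{-1}C\otimes I_m)\operatorname{vec}B$.*

*(iii) Suppose that $J\circ F_\pm=\psi_f$ almost surely, as for the score $\psi_f\circ F_\pm^{-1}$. Then the test that rejects when $Q^{(n)}>\chi^2_{md;1-\alpha}$ is locally asymptotically maximin at $f$: its power converges to that of the level-$\alpha$ maximin test in the limiting Gaussian shift experiment.*

The proof is in Appendix A.5.

## 5 Conclusion and perspectives

The Hájek representation needs only consistency in probability at one observation, and a finite telescoping sum provides it. Our argument does not give the uniform almost sure Glivenko–Cantelli theorem, which the representation does not require.

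Uniqueness of $F_\pm$ comes out as a consequence. Indeed, $G_1$ does not depend on the choice of $\varphi$ and converges in probability to $\nabla\varphi(Z_1)$ for each choice, so any two admissible gradients agree $\mathrm P$-almost everywhere.

## Appendix: Proofs

### A.1 Proof of Proposition 2.1

(i) Two distinct arrangements $(\gamma_i)$ and $(\gamma_i')$ tie only on the hyperplane $\sum_i\langle Z_i,\gamma_i-\gamma_i'\rangle=0$ of $\mathbb R^{nd}$, which has probability zero. The optimum is therefore almost surely unique, and permuting the $Z_i$ permutes the $G_i$ in the same way. This gives exchangeability, and an exchangeable arrangement of a fixed list is uniform.

(ii) If the indices are distinct, handing each $G_{i_j}$ to $Z_{i_{j+1}}$ produces another arrangement. It cannot beat the optimal one, which is (2.3). If $i_p=i_q$ with $p<q$, the sum splits into the sums for the shorter lists $(i_p,\dots,i_{q-1})$ and $(i_0,\dots,i_{p-1},i_q,\dots,i_k)$, and induction applies. ∎

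### A.2 Proof of Proposition 2.2

**Step 1: match the grid with the $V_i$.** Let $\sigma$ be the first permutation, in lexicographic order, that minimizes

$$\Delta_n:=\frac1n\sum_{i=1}^n\|G_i-V_{\sigma(i)}\|.$$

We claim that $\mathrm E\Delta_n\to0$. Cut $\mathbb S_d$ by a cubic mesh into finitely many cells $A$ of diameter at most $\epsilon$; their boundaries are $\mathrm U_d$-null. Let $p_A$ and $q_A$ be the proportions of the $G_i$ and of the $V_i$ in $A$. Both tend to $\mathrm U_d(A)$, the first by the assumption on the grid and the second, in mean, by the law of large numbers.

Pair points within cells as far as possible, and pair the rest arbitrarily. A proportion $\frac12\sum_A|p_A-q_A|$ of the pairs is of the second kind, each at distance at most 2. Hence $\Delta_n\le\epsilon+\sum_A|p_A-q_A|$, which proves the claim.

**Step 2: telescope along an orbit of $\sigma$.** Draw $i_0$ uniformly from $\{1,\dots,n\}$, independently of the sample, and set

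$$i_{j+1}:=\sigma(i_j),\qquad(z_j,v_j,g_j):=(Z_{i_j},V_{i_j},G_{i_j}).$$

Because $\sigma$ is a permutation, every $i_j$ is uniform given the sample. This has three consequences:

- each $(z_j,v_j,g_j)$ has the law of $(Z_1,V_1,G_1)$, by exchangeability; in particular $z_j\sim\mathrm P$ for every $n$;
- $\mathrm E\|g_j-v_{j+1}\|=\mathrm E\Delta_n\to0$;
- the gaps below, which are nonnegative by (2.1), all have the same law:

$$D_j:=\varphi(z_j)-\varphi(z_{j+1})-\langle v_{j+1},z_j-z_{j+1}\rangle.$$

Fix $k\ge1$. Summing the gaps gives

$$\sum_{j=0}^{k-1}D_j=\big[\varphi(z_0)-\varphi(z_k)\big]+\sum_{j=0}^{k-1}\langle g_j,z_{j+1}-z_j\rangle+\rho_{n,k},\tag{A.1}$$

where $\rho_{n,k}:=\sum_{j=0}^{k-1}\langle v_{j+1}-g_j,z_{j+1}-z_j\rangle$. By the first two consequences, $\rho_{n,k}\to0$ in probability as $n\to\infty$.

The bracket in (A.1) is at most $\langle v_0,z_0-z_k\rangle$ by (2.1). The sum that follows it is at most $\langle g_k,z_k-z_0\rangle$ by (2.3). Since $v_0$ and $g_k$ lie in the unit ball,

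$$\boxed{\ \sum_{j=0}^{k-1}D_j\le2\|z_0\|+2\|z_k\|+|\rho_{n,k}|.\ }\tag{A.2}$$

The function $x\mapsto x\wedge1$ is nondecreasing, concave, and subadditive on $[0,\infty)$. Dividing (A.2) by $k$, we obtain

$$\mathrm E[D_0\wedge1]=\frac1k\sum_{j=0}^{k-1}\mathrm E[D_j\wedge1]\le\mathrm E\Big[\Big(\frac1k\sum_{j=0}^{k-1}D_j\Big)\wedge1\Big]\le2\,\mathrm E\Big[\frac{2\|Z_1\|}{k}\wedge1\Big]+\mathrm E\big[|\rho_{n,k}|\wedge1\big].$$

Let $n\to\infty$ and then $k\to\infty$. By bounded convergence, $D_0\to0$ in probability.

**Step 3: a small gap forces close gradients.** For $\|h\|\le t$, inequality (2.1) at $z_1$ reads

$$\varphi(z_0+h)\ge\varphi(z_1)+\langle v_1,z_0+h-z_1\rangle=\varphi(z_0)-D_0+\langle v_1,h\rangle.$$

Thus $\langle v_1-v_0,h\rangle\le D_0+r_t(z_0)$. Maximizing over $h$ gives

$$\|v_1-v_0\|\le D_0/t+r_t(z_0)/t.$$

For $\epsilon>0$, Step 2 now yields

$$\limsup_{n\to\infty}\Pr\big(\|v_1-v_0\|>2\epsilon\big)\le\Pr\big(r_t(Z_1)/t>\epsilon\big),$$

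and the right side tends to zero as $t\downarrow0$ by (2.2). So $v_1-v_0\to0$ in probability. We also have $g_0-v_1\to0$ in probability, and hence $g_0-v_0\to0$ in probability. Finally, $g_0-v_0$ has the law of $G_1-V_1$. ∎

### A.3 Proof of Proposition 3.1

Put $X_n:=J(G_1)$, $X:=J(V_1)$, and $\delta_n:=\mathrm E\|X_n-X\|^2$. Proposition 2.2 and the almost everywhere continuity of $J$ give $X_n\to X$ in probability. Since $G_1$ is uniform over the grid, Assumption 3.1 gives $\mathrm E\|X_n\|^2\to\mathrm E\|X\|^2$.

Following Riesz's classical argument, apply Fatou's lemma to the nonnegative variables $2\|X_n\|^2+2\|X\|^2-\|X_n-X\|^2$. This gives

$$4\,\mathrm E\|X\|^2\le4\,\mathrm E\|X\|^2-\limsup_n\delta_n,$$

so $\delta_n\to0$.

Next, let $W_1,\dots,W_n$ be exchangeable and square-integrable. Since $\sum_ia_i^2=1$ and $\sum_{i\ne l}a_ia_l=-1$,

$$\mathrm E\Big\|\sum_{i=1}^na_iW_i\Big\|^2=\mathrm E\|W_1\|^2-\mathrm E\langle W_1,W_2\rangle\le2\,\mathrm E\|W_1\|^2.\tag{A.3}$$

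For (i), take $W_i=J(G_i)-J(V_i)$. Then $\mathrm E\|T_a^{(n)}-T^{(n)}\|^2\le2\delta_n$.

For (ii), take $W_i=\mathrm E[J(V_i)\mid G_i]-J(V_i)$. These are exchangeable, because the conditional expectation is the same function of $G_i$ for every $i$. Conditional expectation is the best quadratic-mean approximation of $J(V_1)$ by a function of $G_1$, so $\mathrm E\|W_1\|^2\le\delta_n$. Hence $\mathrm E\|T_e^{(n)}-T^{(n)}\|^2\le2\delta_n$.

Part (iii) follows by the triangle inequality. None of the bounds depends on the constants. ∎

*Random tie-breaking.* HHH optionally replace repeated gridpoints by a random choice made independently of the sample. For each $n$ this produces finitely many possible grids, and under their assumptions every sequence of such grids satisfies ours. Applying the above to the grid with the largest $\delta_n$ shows that $\delta_n\to0$ unconditionally. The rest of the proof is unchanged.

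### A.4 Proof of Proposition 3.2

Since $\sum_ia_i=0$, we have $T^{(n)}=\sum_ia_i\xi_i$, where the $\xi_i:=J(V_i)-\mathrm EJ(V_1)$ are i.i.d., centered, and have covariance $\Gamma_J$. For $\epsilon>0$, the Lindeberg sum is at most

$$\mathrm E\Big[\|\xi_1\|^2\,\mathbf 1\big\{\|\xi_1\|\max_i|a_i|>\epsilon\big\}\Big],$$

which tends to zero. So $T^{(n)}$ converges in law to $\mathcal N(0,\Gamma_J)$. Proposition 3.1 transfers the limit to $T_a^{(n)}$ and $T_e^{(n)}$. ∎

### A.5 Proof of Proposition 4.1

A common shift of the residuals leaves the $G_i$ unchanged. We may therefore take $Z_i=\varepsilon_i$ under $H_0$, and $Z_i=\varepsilon_i+B_n'x_i$ under the alternatives.

(i) Distribution-freeness is Proposition 2.1(i). Applying Proposition 3.1 to each coordinate of the $x_i$ gives, under $H_0$,

$$S^{(n)}=\sum_iJ(V_i)\otimes x_i+o_{\rm P}(1).\tag{A.4}$$

The Lindeberg argument of Appendix A.4 then gives the limit.

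(ii) We use the classical local asymptotic normality of regression shifts (see, e.g., Rieder 1994, Chapter 2). Under Assumption 4.1 and quadratic mean differentiability of $f^{1/2}$, it states that the log-likelihood ratio of the alternative to the null equals, under the null,

$$(\operatorname{vec}B)'\Lambda^{(n)}-\tfrac12(\operatorname{vec}B)'(\mathcal I_f\otimes I_m)\operatorname{vec}B+o_{\rm P}(1),\qquad\Lambda^{(n)}:=\sum_i\psi_f(Z_i)\otimes x_i,$$

and that $\mathrm E\psi_f(\varepsilon_1)=0$. By (A.4) and Lindeberg's theorem, $S^{(n)}$ and $\Lambda^{(n)}$ are jointly asymptotically normal with cross-covariance $C\otimes I_m$. Le Cam's third lemma (van der Vaart 1998, Example 6.7) gives the stated shift.

(iii) Here $\Gamma_J=C=\mathcal I_f$, so the noncentrality parameter is $(\operatorname{vec}B)'(\mathcal I_f\otimes I_m)\operatorname{vec}B$. The limiting power is therefore that of the chi-square test in the limiting Gaussian shift experiment. That test is maximin against alternatives on which this quadratic form is at least a given positive constant. ∎

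## References

Balakrishnan, S. and Manole, T. (2025). Stability bounds for smooth optimal transport maps and their statistical implications. arXiv:2502.12326.

Beiglböck, M. (2015). Cyclical monotonicity and the ergodic theorem. *Ergodic Theory and Dynamical Systems* 35, 710–713.

Chernozhukov, V., Galichon, A., Hallin, M., and Henry, M. (2017). Monge–Kantorovich depth, quantiles, ranks and signs. *Annals of Statistics* 45, 223–256.

Deb, N., Bhattacharya, B. B., and Sen, B. (2021). Pitman efficiency lower bounds for multivariate distribution-free tests based on optimal transport. arXiv:2104.01986.

Deb, N. and Sen, B. (2023). Multivariate rank-based distribution-free nonparametric testing using measure transportation. *Journal of the American Statistical Association* 118, 192–207. arXiv:1909.08733.

Figalli, A. (2018). On the continuity of center-outward distribution and quantile functions. *Nonlinear Analysis* 177, 413–421.

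Hájek, J. and Šidák, Z. (1967). *Theory of Rank Tests*. Academic Press.

Hallin, M., del Barrio, E., Cuesta-Albertos, J., and Matrán, C. (2021). Distribution and quantile functions, ranks and signs in dimension $d$: a measure transportation approach. *Annals of Statistics* 49, 1139–1165.

Hallin, M., Hlubinka, D., and Hudecová, Š. (2020). Efficient fully distribution-free center-outward rank tests for multiple-output regression and MANOVA. arXiv:2007.15496.

Hallin, M., Werker, B. J. M., and Zhou, B. (2026). Maximal ancillarity, semiparametric efficiency, and the elimination of nuisances. arXiv:2603.07273.

Li, W. and Nochetto, R. H. (2021). Quantitative stability and error estimates for optimal transport plans. *IMA Journal of Numerical Analysis* 41, 1941–1965.

McCann, R. J. (1995). Existence and uniqueness of monotone measure-preserving maps. *Duke Mathematical Journal* 80, 309–323.

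Rieder, H. (1994). *Robust Asymptotic Statistics*. Springer.

Ruan, Y. (2026). Sharp conditioning and quantitative stability of optimal transport. arXiv:2610.07577.

Segers, J. (2022). Graphical and uniform consistency of estimated optimal transport plans. arXiv:2208.02508.

van der Vaart, A. W. (1998). *Asymptotic Statistics*. Cambridge University Press.
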